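\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{How short can the seasons be for a population spreading across sink habitats?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Migration among fluctuating sinks can produce exponential growth. The known criteria for this dispersal-induced growth allow the period $T$ of the environment to be arbitrarily long. We fix $T$ and bound the growth rate, for any number of patches and any constant migration, by a quantity computed one patch at a time. For sinusoidal rates with means $\overline r_i$ and amplitudes $a_i$, the bound is
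$\max_i\,[\overline r_i+\frac{a_i^2T}{8\pi}\cot\frac{\pi}{2k}]$,
where $k$ is the length of the loops into which the migration flux decomposes. The constant is optimal for every $k$. For reversible migration we introduce an index of a single habitat. Habitats of nonpositive index never support growth, and this family cannot be enlarged by any habitat whose fluctuations are below an explicit size. We find the shortest period compatible with growth, asymptotically for every seasonal profile and exactly for a family of profiles. We also prove that, under reversible migration, slowing down a stationary random environment increases growth, as conjectured by Monmarch\'e, Schreiber and Strickler.\\
{\bf Keywords}. Dispersal-induced growth. Principal Lyapunov exponent. Critical period. Hilbert transform. Hankel forms. Cauchy dispersal.
\end{abstract}

\tableofcontents

\section{Introduction}

A habitat is a \emph{sink} if a population confined to it dies out. When several sinks fluctuate out of phase, individuals moving blindly between them may nevertheless multiply. This was noticed by Holt \cite{Holt} and by Jansen and Yoshimura \cite{JY}, and is now called \emph{dispersal-induced growth} (DIG). The same mechanism lets an epidemic survive uncoordinated control measures \cite{Kortessis}.

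Let $\Lambda(m,T)$ be the growth rate for migration strength $m$ and period $T$, and let $\chi$ be the time average of the largest local growth rate. Katriel \cite{Katriel} for symmetric migration, and Bena\"im, Lobry, Sari and Strickler \cite{BLSS} for irreducible migration, proved that $\sup_{m,T}\Lambda=\chi$. Reducible migration is studied in \cite{BLSSnet,Senge}. In these works growth is obtained by letting $T\to\infty$.

A population cannot choose the length of the year, so one would like to know when it can persist at a \emph{given} period. For a fixed network and a fixed $m$, DIG disappears as $T\to0$ \cite{BLSS}, and expansions in this regime are given in \cite{MSS}. Such results are not uniform in the network. They do not exclude that more patches, a better layout or faster migration could compensate for short seasons. To our knowledge, no sharp bound valid for all networks at a given period was available.

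We obtain such bounds for time independent migration.
\begin{itemize}
\item The growth rate is bounded by a patchwise quantity, in which the network enters only through the length $k$ of its migration loops (Theorem \ref{T1}). The constant is optimal for each $k$ (Theorem \ref{T2}).
\item For reversible migration, which includes symmetric migration, an index $\Gamma_T$ of a single habitat takes the place of $\chi$. Its positivity on some patch is necessary for growth. In an explicit range this criterion admits no improvement (Theorem \ref{T3}).
\item We determine the best growth rate over all reversible networks built from one seasonal profile, to first order in $T$ in general and exactly for Poisson-kernel profiles (Theorem \ref{T4}).
\item As a complement, we prove the monotonicity in $T$ conjectured in \cite{MSS} for random environments (Theorem \ref{T5}).
\end{itemize}

The upper bounds come from testing the Floquet equation against a combination of the solution and its Hilbert transform in time. This multiplier goes back to Kaplan's work on parabolic equations \cite{Kaplan}. The admissible combinations are determined by the sector which contains the spectrum of a Markov generator, known from Dmitriev and Dynkin \cite{DD} and Kellogg and Stephens \cite{KS}. What is new here is the resulting one-patch problem, its solution, and the networks showing that it is sharp.

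Section \ref{PE} sets up the model. Section \ref{Res} states the results and Section \ref{Ex} illustrates them. The proofs occupy Section \ref{Pr}, and Section \ref{Di} lists limitations and open problems. Two auxiliary estimates are placed in the appendices.

\section{Periodic environment}\label{PE}

\subsection{The model}
Put $\omega=2\pi/T$. For $n\ge2$ and $m>0$, we study
\begin{equation}\label{model}
\frac{dx_i}{dt}=r_i(\omega t)x_i+m\sum_{j\ne i}(\ell_{ij}x_j-\ell_{ji}x_i),\qquad 1\le i\le n .
\end{equation}

\begin{hyp}
Each $r_i(\theta)$ is real, $2\pi$-periodic and piecewise continuous, with finite one-sided limits. We call such a function a \emph{habitat}.
\end{hyp}

\begin{hyp}
The rates $\ell_{ij}\ge0$ ($i\ne j$) are constant, and the matrix $L=(\ell_{ij})$, with $\ell_{ii}=-\sum_{j\ne i}\ell_{ji}$, is irreducible.
\end{hyp}

A system \eqref{model} satisfying both hypotheses is called a \emph{network}. The mean of $f$ over a period is written $\av f$. A habitat $r$ is a sink when $\overline r:=\av r<0$.

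\subsection{The growth rate}
Let $p$ be a positive vector with $Lp=0$, and set
\[
(\cL u)_i=\frac m{p_i}\sum_{j\ne i}\ell_{ij}p_j(u_j-u_i).
\]
The monodromy matrix of \eqref{model} is positive, and all positive solutions grow at the same rate $\Lambda=\Lambda(m,T)$ \cite{BLSS}. The Perron vector gives a solution $x_i(t)=e^{\Lambda t}p_iU_i(\omega t)$, where $U$ is positive, Lipschitz, $2\pi$-periodic and unique up to a factor. It satisfies
\begin{equation}\label{Fl}
\omega U_i'=(r_i-\Lambda)U_i+(\cL U)_i .
\end{equation}
We use four standard properties.
\begin{itemize}
\item[(P1)] If $u$ is positive, periodic and Lipschitz, and $\omega u_i'\le(r_i-\lambda)u_i+(\cL u)_i$ for all $i$, then $\Lambda\ge\lambda$.
\item[(P2)] $\Lambda$ is nondecreasing and convex in $(r_1,\dots,r_n)$. Replacing the $r_i$ by $\tilde r_i$ changes it by at most $\av{\max_i|r_i-\tilde r_i|}$.
\item[(P3)] If the $r_i$ are multiplied by a parameter, then $\Lambda$ and the normalized $U$ depend analytically on it.
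\item[(P4)] Multiplying $m$, $\omega$ and all $r_i$ by $c>0$ multiplies $\Lambda$ by $c$. Adding a constant to all $r_i$ adds it to $\Lambda$.
\end{itemize}
Convexity follows from the Feynman--Kac formula and H\"older's inequality, (P3) from the simplicity of the Perron root, and the rest from comparison and changes of variables.

\subsection{The cycle number}
At equilibrium, the flux from $j$ to $i$ is $\ell_{ij}p_j$. Inflow equals outflow at each patch, so this flux is a sum of constant flows along directed loops without repeated vertices.

\begin{Def}
The \emph{cycle number} $k(L)$ is the least $k$ for which the flux has such a decomposition into loops of length at most $k$.
\end{Def}

Always $2\le k(L)\le n$. Moreover $k(L)=2$ exactly when $L$ is \emph{reversible}, that is, $\ell_{ij}p_j=\ell_{ji}p_i$ for all $i,j$. Symmetric migration, and any migration on a tree, is reversible.

\section{Results}\label{Res}

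\subsection{Definitions and notations}
We write $z=e^{\ii\theta}$, $\hat f(j)=\av{fz^{-j}}$ and $\|f\|^2=\av{|f|^2}$. A star denotes complex conjugation. For a habitat $r$, put
\[
\sigma(r)=\|r-\overline r\|,\qquad
S(r)=\sum_{j\ge1}\frac{|\hat r(j)|^2}{j},\qquad
W(r)=\sum_{j\ge1}\frac{|\hat r(j)|}{\sqrt j}.
\]
The last sum is finite if $r$ has bounded variation. For $g=\sum_{j\ge0}g_jz^j$, let $M(g)=\sum_j j|g_j|^2$. Let $\cH$ be the set of such series with $g_0=1$ and $M(g)<\infty$.

\begin{Def}
The \emph{index} of the habitat $r$ at period $T$ is
\[
\Gamma_T(r)=\sup_{g\in\cH}Q_r(g),\qquad Q_r(g)=\av{r\,\re (g^2)}-\omega M(g).
\]
\end{Def}

Taking $g=1$ gives $\Gamma_T(r)\ge\overline r$. The index is invariant under phase shifts of $r$, and it obeys the rules in (P4).

\subsection{A bound for all networks}

\begin{theorem}\label{T1}
Consider any network with $k(L)\le k$, and any $m,T>0$.
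\begin{enumerate}
\item If $r_i(\theta)=\overline r_i+a_i\cos(\theta-\phi_i)$ for all $i$, then
\begin{equation}\label{main}
\Lambda(m,T)\le\max_i\Big[\overline r_i+\frac{a_i^2\,T}{8\pi}\cot\frac\pi{2k}\Big].
\end{equation}
\item For arbitrary habitats, and any $w_j\ge0$ with $\sum_{j\ge1}w_j\le1$,
\begin{equation}\label{gen}
\Lambda(m,T)\le\max_i\Big[\overline r_i+\frac T{2\pi}\cot\frac\pi{2k}\,\sum_{j\ge1}\frac{|\hat r_i(j)|^2}{j\,w_j}\Big],
\end{equation}
with the convention $0/0=0$.
\item For arbitrary habitats, $\Lambda(m,T)\le\max_i\big[\overline r_i+\frac k4\,\sigma(r_i)^2\,T\big]$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{PT1}.\end{proof}

The right-hand sides involve neither $n$, nor $m$, nor the phases. One may always take $k=n$.

\begin{theorem}\label{T2}
Place $k\ge2$ patches on a ring, with $r_s(\theta)=\overline r+a\cos(\theta-2\pi s/k)$. Let individuals move from $s$ to $s+1$ at rate $\pi/(T\sin(\pi/k))$. Then, as $T\to0$,
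\[
\Lambda=\overline r+\frac{a^2\,T}{8\pi}\cot\frac\pi{2k}+O(T^2).
\]
\end{theorem}
\begin{proof}See Section \ref{PT2}.\end{proof}

The constants in \eqref{main} and \eqref{gen} are thus optimal. In particular, fix $c>0$ and consider sinusoidal sinks of mean $-\varepsilon$ and amplitude $a$. Growth occurs on some network with $k(L)\le k$ and $\varepsilon/(a^2T)=c$ if and only if
\[
c<\frac1{8\pi}\cot\frac\pi{2k}.
\]
For sufficiency, take $a=1$, $\varepsilon=cT$ and $T$ small in Theorem \ref{T2}.

\subsection{The DIG threshold at a given period}

\begin{theorem}\label{T3}
Fix $T>0$.
\begin{enumerate}
\item On every reversible network, $\Lambda(m,T)\le\max_i\Gamma_T(r_i)$ for all $m>0$.
\item Let $r$ be a habitat with $T\,W(r)\le1/3$ and $\Gamma_T(r)>0$. Then there is a reversible network with $\Lambda>0$ in which one patch has habitat $r$ and all other patches have negative index.
\end{enumerate}
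\end{theorem}
\begin{proof}Item 1 is proved in Section \ref{PT1}, and item 2 in Section \ref{PT3}.\end{proof}

By item 1, habitats of negative index are sinks on which no reversible migration produces growth. By item 2, within the stated range, a single sink of positive index can be enough to make a network of such habitats grow.

\subsection{Networks built from one habitat}
Let $\Lambda_{\rm rev}(r,T)$ be the supremum of $\Lambda(m,T)$ over all $m$ and all reversible networks, of any size, whose habitats are phase shifts of $r$. Let $P_q(\theta)=1+2\sum_{j\ge1}q^j\cos j\theta$, $0<q<1$, be the Poisson kernel, and let $\kappa=-\ln(1-q^2)$.

\begin{theorem}\label{T4}
\begin{enumerate}
\item For every habitat $r$ and every $\omega>2\sigma(r)$,
\[
\Lambda_{\rm rev}(r,T)\le\Gamma_T(r)\le\overline r+\frac{S(r)}{\omega-2\sigma(r)} .
\]
As $T\to0$, $\Lambda_{\rm rev}(r,T)=\overline r+\frac T{2\pi}S(r)+o(T)$.
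\item If $r=\overline r+\rho(P_q-1)$ with $\rho>0$ and $2\rho(1+\kappa)\le\omega$, then
\[
\Lambda_{\rm rev}(r,T)=\Gamma_T(r)=\overline r+\frac{\rho^2\kappa}{\omega-\rho\kappa}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Sections \ref{PT2} and \ref{PT4}.\end{proof}

The networks which achieve the asymptotics in item 1 do not depend on $r$. They are large rings, ordered by phase, on which individuals follow a discretized Cauchy process.

\subsection{Stochastic environment}
Let $(\xi_t)_{t\in\mathbb R}$ be a stationary ergodic process with c\`adl\`ag paths in a compact metric space. Let the $r_i$ be continuous functions on that space, and replace $r_i(\omega t)$ by $r_i(\xi_{t/T})$ in \eqref{model}. The almost sure growth rate is again denoted $\Lambda(m,T)$.

\begin{theorem}\label{T5}
Let $L$ be constant, irreducible and reversible, and let $m>0$. Then $T\mapsto\Lambda(m,T)$ is strictly increasing, unless all the differences $r_i(\xi_0)-r_j(\xi_0)$ are almost surely constant. In that case it is constant.
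\end{theorem}
\begin{proof}See Section \ref{PT5}.\end{proof}

For symmetric migration, the periodic case is due to Liu, Lou and Song \cite{LLS}, and the case of Markov switching was conjectured in \cite{MSS}. Without reversibility, monotonicity can fail \cite{MSS}.

In the Markov setting of \cite{BLSS}, the limit of $\Lambda$ as $T\to0$ is negative when all patches are sinks. Hence, whenever the limit as $T\to\infty$ is positive, one critical value of $T$ separates decay from growth.

\section{Examples}\label{Ex}

Let $r^0$ be a habitat with mean zero and $\sigma(r^0)>0$. Let $T_{\min}(\varepsilon)$ be the infimum of the periods at which some reversible network of phase shifts of $r^0-\varepsilon$ grows. Theorem \ref{T4} gives
\[
T_{\min}(\varepsilon)\sim\frac{2\pi\varepsilon}{S(r^0)}\qquad(\varepsilon\to0).
\]

\subsection{Sinusoidal seasons}
For $r^0=a\cos\theta$, \eqref{main} gives $T_{\min}\ge8\pi\varepsilon/a^2$ for all $\varepsilon$. As $\varepsilon\to0$, two patches in phase opposition reach this bound, so further patches bring no gain at leading order. One-way loops do bring a gain. The factor $8\pi\approx25.1$ drops to $14.5$ for $k=3$ and to $10.4$ for $k=4$, and behaves like $4\pi^2/k$ for large $k$.

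\subsection{Two seasons}
Let $r^0=\pm1$ on the two halves of the period, as in the $\pm1$ model of \cite{BLSS}. Then $S(r^0)=7\zeta(3)/(2\pi^2)\approx0.426$, and $T_{\min}\sim4\pi^3\varepsilon/(7\zeta(3))$. By \eqref{exp} below, two patches exchanging at rate $\omega/2$ have the coefficient $1-\frac2\pi\tanh\frac\pi2\approx0.416$ in place of $S(r^0)$. They are within three percent of the best reversible network.

\subsection{A short favourable season}
Let $r^0=\rho(P_q-1)$ and $0<\varepsilon<\rho\kappa/(2+\kappa)$. The expression in item 2 of Theorem \ref{T4} vanishes at $\omega=\rho\kappa(1+\rho/\varepsilon)$, which exceeds $2\rho(1+\kappa)$. We obtain the exact value
\[
T_{\min}(\varepsilon)=\frac{2\pi\varepsilon}{\rho\kappa(\rho+\varepsilon)} .
\]

\section{Proofs of the main results}\label{Pr}

\subsection{Proof of Theorem \ref{T1} and of Theorem \ref{T3}, item 1}\label{PT1}

The following lemma eliminates the network.

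\begin{lem}\label{key}
Let $k(L)\le k$, $0<\alpha\le\pi/k$ and $\gamma=\cos\alpha$. There are a patch $i$ and $g\in\cH$ such that
\begin{equation}\label{one}
\av{(r_i-\Lambda)\big(\re(g^2)+\gamma|g|^2\big)}\ge\omega\sin\alpha\;M(g).
\end{equation}
\end{lem}

\begin{proof}
Let $U$ solve \eqref{Fl}. Define real functions $V_i$ by $\hat V_i(j)=e^{\ii\alpha\sgn j}\hat U_i(j)$.

Take $l\le k$ and complex numbers $\zeta_s$, $s\in\mathbb Z/l\mathbb Z$. By the discrete Fourier transform, $\sum_s\zeta_s^*(\zeta_s-\zeta_{s-1})$ is a nonnegative combination of the numbers
\[
1-e^{-2\pi\ii h/l}=2\sin(\pi h/l)\,e^{\ii(\pi/2-\pi h/l)},\qquad 1\le h<l .
\]
Their arguments are at most $\pi/2-\alpha$ in absolute value. The sum therefore has nonnegative real part after multiplication by $1$ or $e^{\pm\ii\alpha}$.

Apply this to each Fourier coefficient of $U$ along a loop $i_1\to\dots\to i_l\to i_1$. Parseval's identity gives
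\[
\sum_s\av{V_{i_s}(U_{i_s}-U_{i_{s-1}})}\ge0 .
\]
Summing over a loop decomposition of the flux, we get $\sum_ip_i\av{V_i(\cL U)_i}\le0$. By \eqref{Fl}, some patch $i$ then satisfies
\begin{equation}\label{patch}
\av{(r_i-\Lambda)U_iV_i}\ge\omega\av{V_iU_i'} .
\end{equation}
Normalize $U$ so that $\av{U_i}=1$. Put $c=\cos(\alpha/2)$ and
\[
g=1+2ce^{\ii\alpha/2}\sum_{j\ge1}\hat U_i(j)z^j .
\]
Since $U_i$ is Lipschitz, $g\in\cH$. We have $cU_i=\re(e^{-\ii\alpha/2}g)$ and $cV_i=\re(e^{\ii\alpha/2}g)$. Hence
\[
2c^2\,U_iV_i=\re(g^2)+\gamma|g|^2,\qquad 2c^2\av{V_iU_i'}=\sin\alpha\;M(g),
\]
and \eqref{patch} becomes \eqref{one}.
\end{proof}

For reversible $L$, take $\alpha=\pi/2$. Since $\av{\re(g^2)}=1$, \eqref{one} reads $\Lambda\le Q_{r_i}(g)$. This proves item 1 of Theorem \ref{T3}.

For Theorem \ref{T1}, write $\lambda=\Lambda-\overline r_i$, $b=\omega\sin\alpha$ and $h=\re(g^2)+\gamma|g|^2$. Then \eqref{one} is
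\begin{equation}\label{two}
\lambda\av h+bM(g)\le\av{(r_i-\overline r_i)h},\qquad \av h=1+\gamma+\gamma\sum_{j\ge1}|g_j|^2 .
\end{equation}

\emph{Item 1.} Take $\alpha=\pi/k$ and $a=|a_i|$. The right-hand side of the inequality in \eqref{two} is at most
\[
a|\hat h(1)|\le a(1+\gamma)|g_1|+a\gamma\sum_{j\ge1}|g_j||g_{j+1}| .
\]
Let $\lambda_0=a^2(1+\gamma)/(4b)$. The arithmetic-geometric mean inequality, together with $\gamma^2\le\gamma(1+\gamma)$, gives
\[
a(1+\gamma)|g_1|\le\lambda_0(1+\gamma)+b|g_1|^2,\qquad
a\gamma|g_j||g_{j+1}|\le\lambda_0\gamma|g_j|^2+b|g_{j+1}|^2 .
\]
Summing, $a|\hat h(1)|\le\lambda_0\av h+bM(g)$. Thus $\lambda\le\lambda_0=\frac{a^2}{4\omega}\cot\frac\alpha2$, which is \eqref{main}.

\emph{Item 2.} Let $B$ be the right-hand side of \eqref{gen}, assumed finite. Fourier partial sums converge in $L^1$ and do not increase $B$. By (P2), we may therefore assume that the $r_i$ are trigonometric polynomials, not all constant. Keep only the harmonics $j$ which occur, and increase their weights so that $\sum w_j=1$. This does not increase $B$ either. Define
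\[
s_{ij}=\frac{2\re(\hat r_i(j)z^j)}{w_j}-\frac{|\hat r_i(j)|^2}{j\omega w_j^2}\cot\frac\pi{2k}.
\]
For fixed $j$, the habitats $(s_{ij})_i$ are sinusoidal, with period $T/j$ in the original time. By item 1 at that period, their growth rate is at most $0$. Since $r_i-B\le\sum_jw_js_{ij}$, (P2) gives $\Lambda\le B$.

\emph{Item 3.} Take $\alpha=\pi/\max(k,3)$, so that $\gamma\ge1/2$, and let $\sigma=\sigma(r_i)$. For $j\ge1$ we have $\hat h(j)=\frac12\widehat{g^2}(j)+\gamma\widehat{|g|^2}(j)$. Lemma \ref{series} then gives
\[
\|h-\av h\|\le\sqrt2(1+\gamma)\|g\|\sqrt{M(g)} .
\]
Insert this in \eqref{two}, maximize over the value of $M(g)$, and use $\av h\ge\gamma\|g\|^2$. We find
\[
\lambda\le\frac{\sigma^2(1+\gamma)^2}{2b\gamma}\le\frac{3\sigma^2T}{4\pi}\cot\frac\alpha2\le\frac k4\sigma^2T .
\]
The last step uses $\cot(\pi/2k)\le2k/\pi$ if $k\ge3$, and $3\sqrt3<2\pi$ if $k=2$. \qed

\subsection{Proof of Theorem \ref{T2} and of Theorem \ref{T4}, item 1}\label{PT2}

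Consider a ring of patches $s\in\mathbb Z/N\mathbb Z$, with phases $\tau_s=2\pi s/N$, habitats $r(\theta-\tau_s)$, and irreducible migration $\ell_{s,s-h}=\nu_h$. Put
\[
\psi(j)=\sum_{h\ne0}\nu_h(1-e^{\ii j\tau_h}).
\]
We claim that, for $m=\omega\to\infty$,
\begin{equation}\label{exp}
\Lambda=\overline r+\frac2\omega\sum_{j\ge1}|\hat r(j)|^2\re\frac1{\ii j+\psi(j)}+O(\omega^{-2}).
\end{equation}

We may assume $\overline r=0$. By (P4), $\Lambda=\omega\lambda(1/\omega)$, where $\lambda(\epsilon)$ is the growth rate for the habitat $\epsilon r$ with $m=\omega=1$. By uniqueness, the corresponding solution of \eqref{Fl} has the form $U_s(\theta)=u(\theta-\tau_s)$. Normalize it by $\av u=1$. Averaging the equation gives $\lambda=\epsilon\av{ru}$. By (P3), $u=1+\epsilon u^1+O(\epsilon^2)$, and the terms of order $\epsilon$ give $(\ii j+\psi(j))\hat u^1(j)=\hat r(j)$. This proves \eqref{exp}.

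For Theorem \ref{T2}, take $N=k$, $\nu_1=1/(2\sin(\pi/k))$, and all other $\nu_h=0$. Then $\ii+\psi(1)=\ii(1-e^{\ii\pi/k})$. Its inverse has real part $\frac12\cot\frac\pi{2k}$, and the theorem follows.

For Theorem \ref{T4}, expand
\begin{equation}\label{Q}
Q_r(g)=\overline r+2\re\sum_{j\ge1}\hat r(j)^*g_j+\re\sum_{j,l\ge1}\hat r(j+l)^*g_jg_l-\omega M(g).
\end{equation}
By Lemma \ref{series}, $Q_r(g)\le\overline r+2\sqrt{S(r)M(g)}-(\omega-2\sigma(r))M(g)$. With item 1 of Theorem \ref{T3}, this gives the upper bounds.

For the lower bound, take $\nu_h=1/(2N\sin^2(\pi h/N))$. Fej\'er's identity gives $\psi(j)=j(N-j)/N$ for $0\le j\le N$, and $\psi\ge0$ everywhere. By \eqref{exp},
\[
\liminf_{\omega\to\infty}\omega\big(\Lambda_{\rm rev}(r,T)-\overline r\big)\ge\sum_{j\ge1}|\hat r(j)|^2\frac{2\psi(j)}{j^2+\psi(j)^2}.
\]
Letting $N\to\infty$, Fatou's lemma shows that the left-hand side is at least $S(r)$. \qed

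\subsection{Proof of Theorem \ref{T4}, item 2}\label{PT4}

By (P4), assume $\omega=m=1$ and $\overline r=0$. Put
\[
\beta=\frac\rho{1-\rho\kappa},\qquad \Gamma=\rho\beta\kappa,\qquad\eta=\frac\rho{2\beta}-\beta .
\]
The hypothesis gives $2\rho\le1-2\rho\kappa<(1-\rho\kappa)^2$. Hence $\eta>0$ and $\beta<1/2$.

\emph{Upper bound.} For $g\in\cH$, we have $\av{P_q\re(g^2)}=\re(g(q)^2)$. Also $y=|g(q)-1|$ satisfies $y^2\le\kappa M(g)$. Thus
\[
Q_r(g)\le\rho(2y+y^2)-y^2/\kappa\le\Gamma ,
\]
and $\Lambda_{\rm rev}\le\Gamma_T(r)\le\Gamma$.

\emph{An exact solution.} Let $g=1-\beta\ln(1-qz)$, so that $g_j=\beta q^j/j$. Multiply the Fourier series of $P_q$ and $g$, using $\rho(1+\beta\kappa)=\beta$. The result is
\begin{equation}\label{id}
(r-\Gamma)g=\sum_{j\ge1}\psi(j)g_jz^j+\sum_{j\ge1}jg_jz^{-j},
\end{equation}
where now
\[
\psi(j)=\frac\rho\beta\,j-\beta+\rho j\sum_{l=1}^j\frac1l+\rho\sum_{l\ge1}\frac{j\,q^{2l}}{j+l}.
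\]
Let $\Psi$ be the operator which annihilates constants and multiplies $z^{\pm j}$ by $\psi(j)$. Put
\begin{equation}\label{uv}
u=\re g+\im g,\qquad v=\re g-\im g .
\end{equation}
Adding and subtracting the real and imaginary parts of \eqref{id} gives
\begin{equation}\label{pair}
u'=(r-\Gamma)u-\Psi u,\qquad -v'=(r-\Gamma)v-\Psi v .
\end{equation}
Both functions are positive. Indeed, $\phi=|\arg(1-qz)|$ satisfies $|1-qz|\le2\cos\phi\le 2e^{-\phi^2/2}$. Therefore
\[
u,v\ge1-\beta\big(\ln2-\phi^2/2+\phi\big)\ge1-\beta(\ln2+1/2)>0 .
\]

\emph{The operator $-\Psi$ is a migration.} Define the even function
\begin{align*}
\nu(\tau)={}&\frac{\rho/\beta}{1-\cos\tau}-\beta
+\rho\int_0^1\Big[\frac1{1-\cos\tau}+2\re\frac{se^{\ii\tau}}{(1-se^{\ii\tau})^2}\Big]\frac{ds}{1-s}\\
&+\rho\sum_{l\ge1}q^{2l}\int_0^1ls^{l-1}P_s(\tau)\,ds .
\end{align*}
The bracket is nonnegative, because $|1-se^{\ii\tau}|^2\ge2s(1-\cos\tau)$. Hence $\nu\ge\eta$.

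Against $1-\cos j\tau$, the function $1/(1-\cos\tau)$ has mean $j$, the bracket has mean $j(1-s^j)$, and $P_s$ has mean $1-s^j$. Tonelli's theorem then gives $\av{\nu(\tau)(1-\cos j\tau)}=\psi(j)$. In particular $\nu(\tau)(1-\cos\tau)$ is integrable, and for smooth $f$
\[
-\Psi f(\theta)=\int_{-\pi}^\pi\frac{f(\theta+\tau)+f(\theta-\tau)-2f(\theta)}{2(1-\cos\tau)}\;\nu(\tau)(1-\cos\tau)\frac{d\tau}{2\pi}.
\]
The quotient in this integral is continuous in $(\theta,\tau)$. On the ring of $N$ patches, choose the symmetric rates
\[
\nu_h=\frac\eta N+\frac1{1-\cos\tau_h}\int_{|\tau-\tau_h|<\pi/N}(\nu(\tau)-\eta)(1-\cos\tau)\frac{d\tau}{2\pi}\ \ge\ \frac\eta N .
\]
Then, as $N\to\infty$,
\begin{equation}\label{conv}
\sum_{h\ne0}\nu_h\big(f(\theta+\tau_h)-f(\theta)\big)\longrightarrow-\Psi f(\theta)\quad\text{uniformly in }\theta .
\end{equation}
Apply (P1) to $u_s(\theta)=u(\theta-\tau_s)$. By \eqref{pair} and \eqref{conv}, these rings satisfy $\Lambda\ge\Gamma-o(1)$. \qed

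\subsection{Proof of Theorem \ref{T3}, item 2}\label{PT3}

We attach a small patch with habitat $r$ to a large network of habitats of index zero. By (P4), assume $\omega=m=1$. Then $W(r)\le1/(6\pi)<1/18$.

\emph{Step 1: a test function.} By \eqref{Q} and Lemma \ref{series}, $Q_r$ is concave on $\cH$ whenever $\sqrt2\,W(r)<1$. In that case $g\in\cH$ maximizes it if
\begin{equation}\label{EL}
jg_j=\hat r(j)+\sum_{l\ge1}\hat r(j+l)g_l^*\quad(j\ge1),
\qquad\text{that is,}\quad\widehat{rg}(-j)=jg_j^* .
\end{equation}
Divide by $j$ and regard \eqref{EL} as a fixed point equation for the norm $\sum_{j\ge1}\sqrt j|g_j|$. The constant term has norm $W(r)$. Since $(j+l)/j\le2l$, the Lipschitz constant is at most $\sqrt2\,W(r)$. So there is a maximizer with
\begin{equation}\label{small}
\sum_{j\ge1}\sqrt j\,|g_j|\le\frac{W(r)}{1-\sqrt2\,W(r)}<\frac1{16}.
\end{equation}
Truncating it, we obtain a polynomial $g$ of degree at most $J$, for some $J\ge1$, which satisfies \eqref{small} and $Q_r(g)>0$. Define $u_0,v_0$ from $g$ by \eqref{uv}. They are positive, and
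\[
\av{u_0v_0}=1,\qquad\av{v_0(ru_0-u_0')}=Q_r(g).
\]

\emph{Step 2: a background of index zero.} For $1\le j\le J$, apply Section \ref{PT4} with $q=1/2$ and $\rho_j=1/(4\sqrt j)$. Call the resulting constants $\beta_j,\Gamma_j,\eta_j$, and let $\eta=\min_j\eta_j$. Create $n=JN$ patches $i=(j,s)$, $s\in\mathbb Z/N\mathbb Z$, with
\[
r_i(\theta)=j\big[\rho_j(P_q(j\theta-\tau_s)-1)-\Gamma_j\big],\qquad
g^{(i)}=1-\beta_j\ln(1-qe^{-\ii\tau_s}z^j).
\]
We have $W(r_i)\le\sqrt j\rho_j=1/4$. By \eqref{id}, the pair $(r_i,g^{(i)})$ satisfies \eqref{EL} and $\av{r_ig^{(i)}}=0$. Consequently $\av{r_i(g^{(i)})^2}=M(g^{(i)})$, and $\Gamma_T(r_i)=Q_{r_i}(g^{(i)})=0$.

Define $u_i,v_i>0$ from $g^{(i)}$ by \eqref{uv}. On the $j$th ring, use $j$ times the rates $\nu_h$ of Section \ref{PT4}. By \eqref{pair} and \eqref{conv}, the defects
\begin{equation}\label{def}
F_i=r_iu_i+(\cL u)_i-u_i',\qquad G_i=r_iv_i+(\cL v)_i+v_i'
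\end{equation}
tend to $0$ uniformly as $N\to\infty$.

Now subtract $\eta/N$ from every rate within a ring, and add $\eta/n$ to the rate between every two patches. The averages of $u_i$ and of $v_i$ over each ring tend to $1$ uniformly, so the defects still tend to $0$. The migration is now symmetric, with all rates at least $\eta/n$.

\emph{Step 3: attaching the patch.} Write $g_j=\frac14\lambda_j\beta_je^{-\ii\phi_j}$ with $\lambda_j\ge0$. Since $\beta_j\ge\rho_j$, \eqref{small} shows that $\lambda_0=1-\sum_{j\ge1}\lambda_j$ is positive. For $i=(j,s)$, set
\[
\mu_i=\frac1N\Big[\lambda_j\big(1+\cos(\tau_s-\phi_j)\big)+\frac{\lambda_0}J\Big].
\]
Then $\sum\mu_i=1$ and $0\le n\mu_i\le2J$. Moreover $\sum\mu_ig^{(i)}\to g$ uniformly as $N\to\infty$. Thus $\sum\mu_iu_i\to u_0$ and $\sum\mu_iv_i\to v_0$.

Let $A\ge1$ and $0<\delta<1$. Add a patch $0$ with habitat $r$, and set
\[
\ell_{i0}=A\mu_i,\qquad\ell_{0i}=\delta An\mu_i .
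\]
The network is reversible, with $p_0=\delta$ and $p_i=1/n$ for $i\ne0$.

Below, $o(1)$ refers to $N\to\infty$ with $A,\delta$ fixed. The constants in $O(\cdot)$, and those written $C$, do not depend on $A$, $\delta$ or $N$. In the enlarged network,
\[
F_0=ru_0-u_0'+o(1),\qquad F_i=\delta An\mu_i(u_0-u_i)+o(1)\quad(i\ne0),
\]
and similarly for $G$. Also $Z=\sum_{i}p_iu_iv_i$ equals $1+\delta u_0v_0+o(1)$ in $C^1$.

For $N$ large, $\sum_ip_iv_iF_i$ is therefore $O(\delta A)$ pointwise. Its mean is
\[
\delta Q_r(g)+\delta A\big(\av{v_0u_0}-1\big)+o(1)=\delta Q_r(g)+o(1).
\]

Apply Lemma \ref{lower} to $u$ and $v/Z$, with $N$ large. The first term in \eqref{DV} has mean $\delta Q_r(g)+O(\delta^2A)$. The residuals satisfy $|e_0|\le C\delta$ and $|e_i|\le C\delta A/n$ for $i\neq 0$.

Since $\sum e_i=0$, we may assume $\sum_{i\ne0}y_i=0$ in the infimum. Put
\[
Y^2=\frac1n\sum_{i\ne0}y_i^2,\qquad D=\Big|y_0-\sum_{i\ne0}\mu_iy_i\Big|.
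\]
Then $|y_0|\le D+2JY$, and
\[
\sum_ie_iy_i\ge-C\delta AY-C\delta D,\qquad
\sum_{i<j}c_{ij}(y_i-y_j)^2\ge\eta Y^2+\delta AD^2 .
\]
Minimizing over $Y$ and $D$, we obtain
\[
\Lambda\ge\delta\big(Q_r(g)-C/A-C\delta A^2\big).
\]
This is positive if we choose $A$ large, then $\delta$ small, then $N$ large. Finally, subtract a small constant from the $r_i$, $i\ne0$. Their indices become negative, and $\Lambda$ stays positive by (P2). \qed

\subsection{Proof of Theorem \ref{T5}}\label{PT5}

As in \cite{LLS}, we pair a forward solution with an adjoint one. After rescaling $\xi$, it suffices to compare $T=1$ with $T=1/w$, where $0<w<1$.

In the variables $x_i/\sqrt{p_i}$, the matrix of the system is symmetric. Call it $A(\xi_t)=(a_{ij})$; its off-diagonal entries are constant. The propagators over unit time intervals have entries between two positive constants. By Birkhoff's contraction theorem \cite[Chapter 3]{Seneta}, the equations
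\[
\dot u=A(\xi_t)u,\qquad\dot v=-A(\xi_t)v
\]
have positive solutions on $\mathbb R$, unique up to a factor. The ratios $u_i/u_j$ and $v_i/v_j$ are bounded stationary functionals of $\xi$.

Normalize the constant $\sum u_iv_i$ to $1$, and put
\[
\mu_i=u_iv_i,\qquad c_{ij}=2a_{ij}\sqrt{\mu_i\mu_j},\qquad d_{ij}=\frac12\ln\frac{u_jv_i}{u_iv_j}.
\]
Then $\dot\mu_i=\sum_{j\ne i}c_{ij}\sinh d_{ij}$. Define the bounded stationary processes
\[
E=\sum_i\mu_ia_{ii}+\sum_{i<j}c_{ij}\cosh d_{ij},\qquad K=\sum_{i<j}c_{ij}d_{ij}\sinh d_{ij}\ge0 .
\]
Let $x$ be a positive solution of $\dot x=A(\xi_{wt})x$, and set
\[
y_i=\ln x_i(t)-\tfrac12\ln\mu_i(wt),\qquad H=\sum_i\mu_i(wt)\,y_i .
\]
Then $H=\ln\sum_ix_i+O(1)$. With $\mu,a,c,d$ evaluated at time $wt$, differentiation gives
\[
\dot H=\sum_i\mu_ia_{ii}+\sum_{i<j}c_{ij}\big[\cosh(y_j-y_i)-w(y_j-y_i)\sinh d_{ij}\big].
\]
The function $s\mapsto\cosh\sqrt s$ is convex, so $\cosh y\ge\cosh d+\frac{\sinh d}{2d}(y^2-d^2)$. Completing the square,
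\[
\cosh y-wy\sinh d\ge\cosh d-\tfrac12(1+w^2)\,d\sinh d .
\]
Hence $\dot H\ge E-\frac12(1+w^2)K$. For $w=1$ and $x=u$, the same computation gives the equality $\dot H=E-K$. By the ergodic theorem,
\[
\Lambda(m,1/w)\ge\Lambda(m,1)+\tfrac12(1-w^2)\,\mathbb E K .
\]

If $\mathbb EK=0$, irreducibility forces $u$ and $v$ to be proportional. Then $\mu$ is constant, so $u$ keeps a fixed direction. This direction is an eigenvector of $A(\xi_t)$ for almost every $t$. The differences $r_i(\xi_t)-r_j(\xi_t)$ are thus constant in time, and deterministic by ergodicity. In that case the fluctuations are common to all patches and factor out of \eqref{model}, so $\Lambda$ does not depend on $T$. \qed

\section{Discussion}\label{Di}

The threshold $\chi$ of \cite{Katriel,BLSS} tells whether sinks can support growth when time is unlimited. At a given period there is a second obstruction, which is local. If every patch has a mean deficit larger than $kT/4$ times its variance, no constant migration with cycle number at most $k$ can produce growth, however large the network.

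The assumption of constant migration cannot be dropped. By the fast migration limit in \cite{BLSS}, seasonal migration directed towards the best patch gives a growth rate close to $\chi$ at any period.

Our upper bounds hold for all parameter values, but their optimality is established only when the product of period and amplitude is small or moderate. For large values of this product the index can be infinite, and \eqref{main} is eventually weaker than $\Lambda\le\chi$. Finding $\Lambda_{\rm rev}$ in that regime is open. For sinusoidal seasons, nearest-neighbour diffusion on a large ring is a natural candidate for the optimum. For $k\ge3$, the optimal coefficient for non-sinusoidal profiles is also unknown.

\appendix
\section{Inequalities for power series}

The first inequality below is a form of one used by G\'erard and Grellier \cite{GG}.

\begin{lem}\label{series}
Let $g=\sum_{j\ge0}g_jz^j$, with $g_0$ real and $M=M(g)<\infty$. Then
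\[
X:=\sum_{j\ge1}\big|\widehat{|g|^2}(j)\big|^2\le\|g\|^2M,\qquad\|g^2-g_0^2\|^2\le4\|g\|^2M .
\]
Moreover, for every habitat $r$,
\[
\Big|\sum_{j,l\ge1}\hat r(j+l)^*g_jg_l\Big|\le\min\big(2\sigma(r),\sqrt2\,W(r)\big)\,M .
\]
\end{lem}

\begin{proof}
By density, we may assume that $g$ is a polynomial. The Cauchy--Schwarz inequality gives $|\widehat{|g|^2}(j)|^2\le\|g\|^2\sum_{l\ge j}|g_l|^2$. Summing over $j\ge1$ bounds $X$.

Next, $\|g^2-g_0^2\|^2=\|g\|^4-g_0^4+2X$, and $\|g\|^4-g_0^4\le2\|g\|^2M$. This gives the second inequality.

The double sum equals $\av{(r-\overline r)f^2}$, with $f=g-g_0$. The second inequality applied to $f$ gives $\|f^2\|\le2M$, hence the bound $2\sigma(r)M$. Finally, $jl\ge d/2$ when $j+l=d$ and $j,l\ge1$. So $\sum_{j+l=d}|g_j||g_l|\le M\sqrt{2/d}$, which gives the bound $\sqrt2\,W(r)M$.
\end{proof}

\section{A lower bound for the growth rate}

The following estimate is in the spirit of the Donsker--Varadhan formula \cite{DV}.

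\begin{lem}\label{lower}
Let $\omega=m=1$, let $L$ be reversible, and put $c_{ij}=\ell_{ij}p_j$. Let $u,v$ be positive, periodic and Lipschitz, with $\sum_ip_iu_iv_i\equiv1$ and $u_iv_j\ge b>0$ for all $i,j$. Define $F,G$ by \eqref{def}, and put $e_i=p_i(u_iG_i-v_iF_i)$. Then $\sum_ie_i=0$, and
\begin{equation}\label{DV}
\Lambda\ge\av{\sum_ip_iv_iF_i+\inf_{y}\Big(\sum_ie_iy_i+b\sum_{i<j}c_{ij}(y_i-y_j)^2\Big)},
\end{equation}
where the infimum is taken at each time over real vectors $y$.
\end{lem}

\begin{proof}
We have
\[
e_i=p_i(u_iv_i)'+\sum_{j\ne i}c_{ij}(u_iv_j-v_iu_j),
\]
so $\sum_ie_i=0$. Write the solution of \eqref{Fl} as $U_i=u_ie^{y_i}$. Then
\[
\Lambda u_i=F_i-u_iy_i'+\frac1{p_i}\sum_{j\ne i}c_{ij}u_j\big(e^{y_j-y_i}-1\big).
\]
Multiply by $p_iv_i$, sum over $i$, average, and integrate the term in $y_i'$ by parts. With $\varphi(s)=e^s-1-s\ge0$, this gives
\[
\Lambda=\av{\sum_ip_iv_iF_i+\sum_ie_iy_i+\sum_{i\ne j}c_{ij}v_iu_j\,\varphi(y_j-y_i)} .
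\]
The conclusion follows from $\varphi(s)+\varphi(-s)\ge s^2$.
\end{proof}

\end{document}
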